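\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Seifert forms of strongly quasipositive links and L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a strongly quasipositive link whose $n$-fold cyclic branched cover is an L-space. A theorem of Boileau, Boyer and Gordon determines the signature and the topological $4$-ball genus of $L$, locates the roots of its Alexander polynomial, and bounds $n$. We give a short proof of the whole theorem. All four of its parts follow from one fact: the numerical range of a Seifert matrix of $L$ lies in an open sector of angle $2\pi/n$. The proof uses no Stein or contact structures, Milnor signatures, $G$-signature theorem, Murasugi--Tristram inequality or topological transversality.
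\end{abstract}

\maketitle


\section{Introduction}

All links are oriented and lie in $S^3=\partial B^4$. A surface bounded by a link is compact and oriented, and has no closed components. It may be disconnected, and its genus is then the sum of the genera of its components. For a link $L$ we write $\Sigma_n(L)$ for the $n$-fold cyclic branched cover, $\Delta_L(t)$ for the Alexander polynomial, $\sigma_L$ for the Tristram--Levine signature function, $g(L)$ for the Seifert genus and $g_4^{top}(L)$ for the locally flat $4$-ball genus. An $m$-component link is {\it definite} if $|\sigma_L(-1)|=2g(L)+m-1$. An {\it L-space} is a rational homology $3$-sphere with $HF_{red}=0$, where coefficients are in $\mathbb Z/2$.

Let $\Phi_k$ be the $k$th cyclotomic polynomial, and put
$$\zeta_n=e^{2\pi i/n},\qquad I_+(\zeta_n)=\{e^{i\theta}:|\theta|<2\pi/n\},\qquad \bar I_-(\zeta_n)=S^1\setminus I_+(\zeta_n).$$
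Our aim is to reprove the main theorem of Boileau, Boyer and Gordon \cite[Theorem 1.1]{BBG}.

\begin{thm}\label{thm: main}
Let $L$ be an $m$-component strongly quasipositive link, let $n\geq 2$, and assume that $\Sigma_n(L)$ is an L-space. Put $N=2g(L)+m-1$.

$(1)$ Every root of $\Delta_L$ lies in $I_+(\zeta_n)$, and $|\sigma_L(\zeta)|=N=\deg\Delta_L$ for all $\zeta\in\bar I_-(\zeta_n)$. In particular, $L$ is definite.

$(2)$ $g_4^{top}(L)=g(L)$, and every locally flat surface of this genus which is properly embedded in $B^4$ with oriented boundary $L$ is connected.

$(3)$ Unless $\Delta_L$ is a non-zero multiple of $(t-1)^N$, we have $n\leq n_3(L)$ for an integer $n_3(L)$ which depends only on $\Delta_L$.

$(4)$ If $\Delta_L$ is monic and differs from $(t-1)^N$, then $n\leq 5$ and $\Delta_L$ is a non-trivial product of cyclotomic polynomials. Its irreducible factors are among $\Phi_1,\Phi_4,\Phi_6,\Phi_{10}$ when $n=3$, and among $\Phi_1,\Phi_6$ when $n\in\{4,5\}$.
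\end{thm}

Neither the L-space hypothesis nor the conclusions change when $L$ is mirrored, so the theorem also covers mirror images of strongly quasipositive links. We deduce it from the following statement. Quasipositive Seifert surfaces are recalled in \S\ref{sec: qp}.

\begin{thm}\label{thm: sector}
Let $S$ be a quasipositive Seifert surface for $L$, with Seifert matrix $V$, and set $q(x)=-x^TV\bar x$ for $x\in H_1(S;\mathbb C)$. If $\Sigma_n(L)$ is an L-space for some $n\geq 2$, then $S$ is connected and
\begin{equation}\label{eq: sector}
q(x)\neq 0\quad\text{and}\quad|\arg q(x)|<\pi/n\qquad\text{for all }x\neq 0.
\end{equation}
\end{thm}

The starting point is the idea of \cite{BBG} that the cover of $B^4$ branched over $S$ must be negative definite. The two proofs then differ at three places.

First, \cite{BBG} gives this cover a Stein structure and applies the theorem of Ozsv\'ath and Szab\'o on symplectic fillings of L-spaces \cite[Theorem 1.4]{OS3}. That theorem is proved by embedding the filling in a closed symplectic manifold. Here the embedding can be written down: the cover lies in a cyclic branched cover of $\mathbb{CP}^2$. Splitting a closed manifold along an L-space is the method of \cite[\S1]{OS1}, and closing up a piece of a plane curve is familiar from the local Thom conjecture \cite{KM}.

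Second, \cite{BBG} locates the roots of $\Delta_L$ by counting jumps of $\sigma_L$, using Milnor signatures and a theorem of Matumoto. Such counts can also be made by linear algebra \cite{GL}, \cite[Appendix]{Li}. We do not count jumps at all. By the usual eigenvector calculation each root has the form $q(x)/\overline{q(x)}$, and \eqref{eq: sector} says where such numbers lie.

Third, the longest part of the proof in \cite{BBG} establishes the Murasugi--Tristram inequality for locally flat surfaces, by way of Wall's topological $G$-signature theorem and the Betti numbers of branched covers. (See also \cite{Po}.) The only consequence of \eqref{eq: sector} that we need for part (2) is that $V$ has no isotropic vector. The use of isotropic vectors to bound the genus is due to Levine \cite{Le} and Taylor \cite{Ta}. Our Proposition \ref{prop: chi} is a special case of the version for links due to Florens and Orevkov \cite{FO}, whose proof uses topological transversality. We prove it directly, replacing transversality by the choice of an arc which minimises the dimension of a kernel. We have not seen this device elsewhere. The minimality of $g(S)$, which \cite{BBG} takes from \cite{KM}, follows at the same time.

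Apart from textbook topology, we quote Kronecker's theorem, the existence of normal bundles for locally flat surfaces, Rudolph's construction of algebraic curves (Theorem \ref{thm: rudolph}), and two general properties of the Ozsv\'ath--Szab\'o invariant of closed $4$-manifolds (Theorem \ref{thm: os}). The original proof depends on each of these, directly or through \cite{OS3}. We use no result of \cite{BBG}.

In \S\ref{sec: seifert} we read off $\sigma_L$ and the roots of $\Delta_L$ from \eqref{eq: sector}, and in \S\ref{sec: genera} we bound the genus. Section \ref{sec: covers} derives \eqref{eq: sector} from the definiteness of a branched cover of $B^4$. The two theorems are proved in \S\ref{sec: qp}, and \S\ref{sec: remarks} contains two remarks.

\section{Seifert forms, signatures and Alexander polynomials}\label{sec: seifert}

Let $S$ be a Seifert surface for $L$, and let $V(a,b)=\lk(a^+,b)$ be its Seifert form. We extend $V$ bilinearly over $\mathbb C$ and identify it with its matrix. Since $V$ is real,
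$$q(x)=-x^TV\bar x\qquad\text{and}\qquad\overline{q(x)}=-x^TV^T\bar x.$$
For connected $S$, the Alexander polynomial is $\det(V-tV^T)$ up to a unit $\pm t^k$, and $\sigma_L(\zeta)$ is the signature of the Hermitian matrix $(1-\zeta)V+(1-\bar\zeta)V^T$. We shall use the identity
\begin{equation}\label{eq: arg}
1-e^{i\varphi}=2\sin(\varphi/2)\,e^{i(\varphi-\pi)/2}.
\end{equation}

\begin{lemma}\label{lemma: algebra}
Suppose that $S$ is connected and satisfies \eqref{eq: sector}. Then every root of $\Delta_L$ lies in $I_+(\zeta_n)$, and $|\sigma_L(\zeta)|=\beta_1(S)=\deg\Delta_L$ for all $\zeta\in\bar I_-(\zeta_n)$.
\end{lemma}

\begin{proof}
If $\det(V-tV^T)=0$, choose $x\neq 0$ with $V\bar x=tV^T\bar x$. Multiplying by $x^T$ gives $q(x)=t\,\overline{q(x)}$, so $t=e^{2i\arg q(x)}\in I_+(\zeta_n)$. In particular $t\neq0$, so $\det V\neq 0$. The extreme coefficients of $\det(V-tV^T)$ are $\pm\det V$, and hence $\deg\Delta_L=\beta_1(S)$.

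If $\zeta\in\bar I_-(\zeta_n)$, then $|\arg(1-\zeta)|\leq\pi/2-\pi/n$ by \eqref{eq: arg}. So for $x\neq0$,
$$x^T\big((1-\zeta)V+(1-\bar\zeta)V^T\big)\bar x=-2\re\big((1-\zeta)q(x)\big)<0,$$
and $\sigma_L(\zeta)=-\beta_1(S)$.
\end{proof}

\section{Genera of locally flat surfaces}\label{sec: genera}

\begin{prop}\label{prop: chi}
Let $S$ be a connected Seifert surface for $L$ such that $V(a,a)\neq 0$ for all non-zero $a\in H_1(S;\mathbb Q)$. Then $\chi(F)\leq\chi(S)$ for every locally flat surface $F$ properly embedded in $B^4$ with oriented boundary $L$.
\end{prop}

\begin{proof}
We start with the usual map to the circle. By \cite[\S9.3]{FQ}, $F$ has a normal disk bundle extending a standard tubular neighbourhood of $L$. This bundle is a product $F\times D^2$, as $F$ is oriented and has no closed components. Let $W$ be the exterior of $F$ and $E$ the exterior of $L$, so that $\partial W=E\cup(F\times S^1)$. We regard $S$ as a surface in $E$. The Pontryagin--Thom construction gives a map $f:E\to S^1$ such that $f(y,z)=f(y,1)z$ on $L\times S^1$, and such that over some open arc $J\subset S^1$ the map $f$ is the projection of a bicollar $S\times J$.

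By Alexander duality, $H_1(W;\mathbb Z)$ is free on the meridians of the components of $F$. As $f$ has degree one on every meridian of $L$, it extends to a continuous map $f:W\to S^1$. On $F\times S^1$, the function $f(y,z)/(f(y,1)z)$ equals $1$ along $(F\times\{1\})\cup(L\times S^1)$, so it has a continuous logarithm vanishing on that set. Scaling the logarithm to zero, we homotope $f$ rel $E$ so that $f(y,z)=f(y,1)z$ on all of $F\times S^1$. Now
$$f^{-1}(J)\cap\partial W=C\times J,\qquad C\cong S\cup_LF,$$
and $f$ is the projection on this set. The surface $C$ is closed, connected and orientable.

From here on we use rational coefficients. For an open arc $I\subset J$ put
$$W_I=f^{-1}(I),\qquad K_I=\ker\big(H_1(C)=H_1(C\times I)\to H_1(W_I)\big).$$
Choose $I$ with $\dim K_I$ as small as possible. Remove a point $\omega$ from $I$, leaving two arcs $I'$ and $I''$. Both $K_{I'}$ and $K_{I''}$ are contained in $K_I$, so by minimality
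$$K_{I'}=K_{I''}=K_I=:K.$$

We claim that $\dim K\geq g(C)$. The open sets $W_I$ and $W\setminus f^{-1}(\omega)$ cover $W$ and meet in $W_{I'}\sqcup W_{I''}$. For the induced cover of $\partial W$, the Mayer--Vietoris boundary of $[\partial W]$ is $\pm([C],-[C])\in H_2(C\times I')\oplus H_2(C\times I'')$. Since $[\partial W]$ vanishes in $H_3(W)$, naturality shows that $[C]$ vanishes in $H_2(W_{I'})$. The image of $H^1(W_{I'})\to H^1(C)$ is therefore isotropic for the cup product, and has dimension at most $g(C)$. Its annihilator is $K$, which proves the claim.

Suppose that $a\in H_1(S)$ maps into $K$. Two parallel copies of $a$, one in $S\times I'$ and one in $S\times I''$, then bound in the disjoint subsets $W_{I'}$ and $W_{I''}$ of $B^4$. Their linking number $V(a,a)$ is zero, so $a=0$. Thus $H_1(S)$ injects into $H_1(C)/K$, and $\beta_1(S)\leq g(C)$. It follows that
$$\chi(S)+\chi(F)=2-2g(C)\leq 2-2\beta_1(S)=2\chi(S).\qedhere$$
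\end{proof}

\section{Branched covers of the $4$-ball}\label{sec: covers}

Given a Seifert surface $S$ for $L$, let $\widehat S$ be the result of pushing its interior into $B^4$. Let $X$ be the $n$-fold cyclic cover of $B^4$ branched over $\widehat S$, so that $\partial X=\Sigma_n(L)$. The intersection form of $X$ was found by Viro \cite{Vi} and Kauffman \cite{Ka}. The next proof includes the part of their calculation that we need.

\begin{prop}\label{prop: cover}
If $\Sigma_n(L)$ is a rational homology sphere and $\beta_2^+(X)=0$, then $S$ is connected and satisfies \eqref{eq: sector}.
\end{prop}

\begin{proof}
Let $S\times[-1,1]\subset S^3$ be a bicollar of $S$, pinched along $L$. Cutting $B^4$ along the trace of the push leaves a $4$-ball. So $X$ is made from copies $B_j$ of $B^4$, $j\in\mathbb Z/n$, by identifying $(y,s)\in B_j$ with $(y,-s)\in B_{j+1}$ for $y\in S$ and $0\leq s\leq 1$. Up to homotopy, $X$ consists of $n$ cones with common base $S=S\times\{0\}$. Hence
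\begin{equation}\label{eq: mv}
\Big\{(a_j)\in\widetilde H_i(S)^n:\sum_j a_j=0\Big\}\cong H_{i+1}(X),\qquad(a_j)\mapsto\sum_jc_j(a_j),
\end{equation}
where $c_j(a)$ denotes a chain in $B_j$ with boundary $a$.

Work over $\mathbb C$. As $H_2(S)=0$, we have $H_1(X,\partial X)\cong H^3(X)=0$. Since $H_1(\partial X)=0$, this gives $H_1(X)=0$, and $S$ is connected by \eqref{eq: mv}. The hypotheses also make the intersection form of $X$ non-degenerate, and so negative definite.

For a $1$-cycle $a$ in $S$, let $A_j(a)=c_j(a)-c_{j+1}(a)$. For any $0<s<1$ this class is represented by $c_j(a\times\{s\})-c_{j+1}(a\times\{-s\})$. Represent $A_j(a)$ and $A_k(b)$ in this way, using different values of $s$. They then meet only in the interiors of the balls, where intersection numbers are linking numbers of boundaries. Thus, with indices in $\mathbb Z/n$,
$$A_j(a)\cdot A_k(b)=\delta_{k,j}\big(V(a,b)+V(b,a)\big)-\delta_{k,j-1}V(a,b)-\delta_{k,j+1}V(b,a).$$

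Now take $x\neq 0$ in $H_1(S;\mathbb C)$ and $\zeta=\zeta_n^{\pm1}$. The class
$$\xi=\sum_j\zeta^jA_j(x)=(1-\bar\zeta)\sum_j\zeta^jc_j(x)$$
is non-zero by \eqref{eq: mv}. Therefore
$$0>\xi\cdot\bar\xi=n\big((1-\zeta)V(x,\bar x)+(1-\bar\zeta)V(\bar x,x)\big)=-2n\re\big((1-\zeta)q(x)\big).$$
By \eqref{eq: arg}, the two numbers $1-\zeta_n^{\pm1}$ have arguments $\mp(\pi/2-\pi/n)$. So $q(x)$ lies in two open half-planes whose intersection is the sector $|\arg z|<\pi/n$.
\end{proof}

\section{Quasipositive surfaces and L-spaces}\label{sec: qp}

A Seifert surface is {\it quasipositive} if it is the standard surface of a strongly quasipositive braid, that is, a stack of parallel disks joined by positively half-twisted bands. The strongly quasipositive links are the boundaries of these surfaces. When $S$ is quasipositive, $\widehat S$ is a positively braided surface, and Rudolph's realisation theorem takes the following form.

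\begin{thm}[Rudolph \cite{Ru1}, {\cite[\S4]{Ru2}}]\label{thm: rudolph}
If $S$ is quasipositive, there are a smooth $4$-ball $B\subset\mathbb C^2$ and a polynomial $P$ on $\mathbb C^2$ such that the curve $P=0$ is non-singular in $B$ and transverse to $\partial B$, and $(B,B\cap P^{-1}(0))$ is diffeomorphic to $(B^4,\widehat S)$ as an oriented pair.
\end{thm}

Floer theory enters only through the next statement.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{thm: os}
Let $Z$ be a closed oriented smooth $4$-manifold with $\beta_2^+(Z)>1$.

$(1)$ {\rm\cite[Theorem 1.1]{OS1}} If $Z$ is symplectic, its Ozsv\'ath--Szab\'o invariant is $\pm1$ on the canonical $\mathrm{Spin}^c$ structure.

$(2)$ {\rm\cite[Theorem 10.1]{OS2}} If an L-space splits $Z$ into two pieces, each with $\beta_2^+>0$, the invariant vanishes identically.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: sector}]
By Proposition \ref{prop: cover} it suffices to show that $\beta_2^+(X)=0$. Take $B$ and $P$ as in Theorem \ref{thm: rudolph}, and choose a multiple $d$ of $n$ with $d\geq\deg P$. Add to $P$ a small generic polynomial of degree $d$. This changes $B\cap P^{-1}(0)$ only by an isotopy, and makes the closure of $P^{-1}(0)$ in $\mathbb{CP}^2$ a smooth curve of degree $d$, transverse to the line at infinity.

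As $n$ divides $d$, there is an $n$-fold cyclic cover $Z\to\mathbb{CP}^2$ branched over this curve, given over $\mathbb C^2$ by $w^n=P$. It is a smooth projective surface, and so is symplectic. The preimage of $B$ is $X$. The preimage of the line at infinity is disjoint from $X$ and has self-intersection $n>0$. If $\beta_2^+(X)>0$, then the L-space $\partial X$ splits $Z$ into two pieces with $\beta_2^+>0$. In that case $\beta_2^+(Z)>1$, and the two parts of Theorem \ref{thm: os} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $S$ be a quasipositive Seifert surface for $L$. By Theorem \ref{thm: sector}, it is connected and satisfies \eqref{eq: sector}.

We begin with (2). For non-zero $a\in H_1(S;\mathbb Q)$ we have $V(a,a)=-q(a)\neq0$. So if $F\subset B^4$ is a locally flat surface with $\mu$ components and oriented boundary $L$, Proposition \ref{prop: chi} gives $2\mu-2g(F)-m\leq 2-2g(S)-m$, that is,
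$$g(F)\geq g(S)+\mu-1.$$
Hence $g(S)\leq g_4^{top}(L)\leq g(L)\leq g(S)$, and a surface $F$ of this genus has $\mu=1$.

In particular $\beta_1(S)=N$, so (1) is Lemma \ref{lemma: algebra}.

For (3), suppose that $\Delta_L$ is not a multiple of $(t-1)^N$. By (1) it has a root $e^{i\theta}$ with $0<\theta<\pi$. Take the largest such $\theta$. Then $n<2\pi/\theta$, so we may let $n_3(L)$ be the largest integer less than $2\pi/\theta$.

For (4), recall Kronecker's theorem: a monic integer polynomial whose roots all lie on $S^1$ is a product of cyclotomic polynomials. By (1) this applies to $\Delta_L$. Let $\rho$ be a root of $\Delta_L$, and let $k$ be the order of $-\rho$. Then $k\geq2$, because $-1\notin I_+(\zeta_n)$. The Galois conjugate $-\zeta_k$ of $\rho$ is also a root, so $\pi-2\pi/k<2\pi/n$, or equivalently
$$\frac1k+\frac1n>\frac12.$$
Since $\Delta_L\neq(t-1)^N$, some root has $k\geq3$. So the product is non-trivial and $n\leq5$. Further, every root has $k\leq5$ if $n=3$, and $k\leq3$ if $n\in\{4,5\}$. For $k=2,3,4,5$, the minimal polynomial of $\rho$ is $\Phi_1,\Phi_6,\Phi_4,\Phi_{10}$ respectively.
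\end{proof}

\section{Remarks}\label{sec: remarks}

\subsection{The excluded polynomials}
The case excluded in Theorem \ref{thm: main}(3) occurs exactly when $g(L)=0$. Indeed, $-(V+V^T)$ is positive definite by \eqref{eq: sector}. Diagonalising it simultaneously with the Hermitian matrix $i(V-V^T)$ shows that $-V$ is congruent, as a sesquilinear form, to a diagonal matrix with entries $1+i\lambda_j$, $\lambda_j\in\mathbb R$. The roots of $\Delta_L$ are the numbers $(1+i\lambda_j)/(1-i\lambda_j)$. The number of them which differ from $1$ is the rank of $V-V^T$, which is $2g(L)$.

\subsection{Quasipositive links}
A second theorem of \cite{BBG} gives weaker conclusions for links which are only quasipositive. The complex curve bounded by such a link need not be a pushed-in Seifert surface. Proposition \ref{prop: cover} does not apply to it, and we do not reprove that theorem here.

\end{document}
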